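\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\LB}{\mathcal{B}}
\newcommand{\p}{\mathbf{p}}

\title{On the existence of the Liouville heat kernel: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garban, Rhodes and Vargas showed that Liouville Brownian motion, started from any point, has a transition density with respect to the Liouville measure. They proved by coupling that the resolvent is strong Feller, and then applied a theorem from the potential theory of Dirichlet forms. In this note we give a direct proof that needs neither step, and no estimate on the Liouville measure. Its one tool is a maximal inequality, which follows from the spectral theorem and the triangle inequality.

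In a separate section we recover their regularity theorems for the resolvent from Dynkin's formula in a disc. The same estimate shows that the heat kernel is finite and jointly continuous.
\end{abstract}

\section{Introduction}

Let $D$ be the plane $\R^2$, the torus $\mathbb{T}^2$ or the sphere $\mathbb{S}^2$. Let $X$ be a Gaussian Free Field on $D$ (massive if $D=\R^2$), and let $\gamma\in[0,2)$. Two objects attached to the formal metric $e^{\gamma X(z)}dz^2$ of Liouville quantum gravity will concern us. The first is its volume form, the \emph{Liouville measure}
\[
M(dz)=e^{\gamma X(z)-\frac{\gamma^2}{2}\E[X(z)^2]}\,dz,
\]
defined through Kahane's multiplicative chaos \cite{Kah}. The second is its diffusion, the \emph{Liouville Brownian motion} $\LB$, constructed in \cite{GRV16} and, from one starting point, in \cite{Be15}. It is a time change of Brownian motion, and its semigroup $(P_t)_{t\ge0}$ is symmetric with respect to $M$.

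Our aim is a simple proof of the following theorem of Garban, Rhodes and Vargas \cite{GRV14}.

\begin{theorem}[Liouville heat kernel]\label{th:heat}
Let $\gamma\in[0,2)$. Almost surely in $X$, there is a Borel function $(t,x,y)\mapsto\p_t(x,y)$ on $(0,\infty)\times D\times D$ such that
\[
\forall t>0,\ \forall x\in D,\ \forall f\in B_b(D),\qquad P_tf(x)=\int_D f(y)\,\p_t(x,y)\,M(dy),
\]
and such that, for all $s,t>0$ and all $x,y\in D$:
\begin{enumerate}
\item (positivity) $\p_t(x,y)\ge0$;
\item (symmetry) $\p_t(x,y)=\p_t(y,x)$;
\item (semigroup property) $\p_{t+s}(x,y)=\int_D\p_t(x,z)\,\p_s(z,y)\,M(dz)$.
\end{enumerate}
\end{theorem}

Let us explain where the difficulty lies. If $M(A)=0$, symmetry shows that $P_t\ind_A$ vanishes outside a null set, and we must show that it vanishes everywhere. It is easy to see that, from any starting point, the process avoids a given null set at almost every time. So one would like to run the process for a short time $r$ and apply the Markov property. But the null set to be avoided, $\{P_{t-r}\ind_A>0\}$, moves with $r$. We show by a maximal inequality that these sets all lie in a single null set. This gives the theorem, and the whole proof is in Section~\ref{sec:heat}.

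The resolvent $R_\lambda f=\int_0^\infty e^{-\lambda t}P_tf\,dt$ plays no part in that proof. Its regularity is also a result of \cite{GRV14}, and we give it a short proof in Section~\ref{sec:res}.

\begin{theorem}[Liouville resolvent]\label{th:res}
Let $\gamma\in[0,2)$ and $0<\alpha<(1-\frac\gamma2)^2$. Almost surely in $X$, for each compact set $K\subset D$ there is a finite constant $C_K$ such that, for all $\lambda>0$, $f\in B_b(D)$ and $x,y\in K$,
\[
|R_\lambda f(x)-R_\lambda f(y)|\le C_K\,(1+\lambda^{-1})\,\|f\|_\infty\,d(x,y)^\alpha .
\]
In particular $R_\lambda$ is strong Feller: it maps $B_b(D)$ into $C_b(D)$.
\end{theorem}

Since $1+\lambda^{-1}\le(1+\lambda_0)\lambda^{-1}$ for $\lambda\le\lambda_0$, this contains the H\"older estimate of \cite{GRV14}. Section~\ref{sec:heat} constructs $\p$ as a function with values in $[0,\infty]$. The estimate behind Theorem~\ref{th:res} gives the following complement, which is due to \cite{MRVZ} on the torus and to \cite{AK} on the plane.

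\begin{theorem}\label{th:cont}
Almost surely in $X$, the function $\p$ constructed in Section~\ref{sec:heat} is finite and continuous on $(0,\infty)\times D\times D$.
\end{theorem}

We now compare with earlier proofs. In \cite{GRV14}, a coupling of Brownian motions shows that the resolvent is strong Feller, hence absolutely continuous. Absolute continuity of the resolvent also follows at once from the occupation formula of \cite[Proposition 2.5]{AK}. Either way, the main step is the passage from the resolvent to the semigroup. For this \cite{GRV14} quotes \cite[Theorems 4.1.2 and 4.2.4]{FOT}, which rest on capacities, quasi-continuous versions and the identification of exceptional sets with polar sets. A second route, through eigenfunction expansions, is followed in \cite{MRVZ} on the torus and in \cite{Be25} on bounded domains. It uses estimates on $M$ to obtain compactness, and on the plane \cite{AK} supplements it with heat kernel bounds and a localization argument. Section~\ref{sec:heat} uses none of these tools and treats the three surfaces at once. Its own antecedents are listed in Section~\ref{sec:disc}.

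The paper \cite{GRV14} also identifies the Dirichlet form of $\LB$ and its intrinsic metric. We neither use nor reprove those results.

\subsection{Notations}

We write $d$ and $dx$ for the distance and volume of $D$. The spaces $B_b(D)$, $C_b(D)$ and $C_c(D)$ consist of the bounded Borel, bounded continuous and compactly supported continuous functions. We set $\langle f,g\rangle=\int_Dfg\,dM$, with $0\cdot\infty=0$. The norm of $L^2(M)$ is $\|\cdot\|_2$ and the supremum norm is $\|\cdot\|_\infty$. ``Null'' and ``a.e.'' refer to $M$ unless we say otherwise. We fix a realization of $X$ for which the almost sure facts recalled below hold, so $\Pb_x$ and $\E_x$ refer only to the Brownian motion started at $x$.

\section{Liouville heat kernel}\label{sec:heat}

\subsection{Background on Liouville Brownian motion}

Let $B$ be the standard Brownian motion on $D$, and let $q_t(x,y)>0$ be its transition density with respect to $dy$. The measure $M$ is a nonzero Radon measure. We start, as does \cite{GRV14}, from the construction of the process in \cite[Theorems 2.7 and 2.18, Corollary 2.20; Section 2.9 for the torus and sphere]{GRV16}. Almost surely in $X$:
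\begin{itemize}
\item[(A)] There is a positive continuous additive functional $F$ of $B$, defined from every starting point, with Revuz measure $M$. For every $x$, $\Pb_x$-almost surely, $F$ is an increasing homeomorphism of $[0,\infty)$. The process $\LB_t=B_{F^{-1}(t)}$ is strong Markov with continuous paths.
\item[(B)] The formula $P_tf(x)=\E_x[f(\LB_t)]$ defines a semigroup of Borel kernels with $\langle P_tf,g\rangle=\langle f,P_tg\rangle$ for all Borel $f,g\ge0$. It acts on $L^2(M)$ as a strongly continuous semigroup of self-adjoint contractions.
\end{itemize}
By path continuity, $(t,x)\mapsto P_tf(x)$ is Borel for $f\in C_b(D)$, hence for every Borel $f\ge0$. Taking $g=1$ in (B) shows that $M$ is invariant. Finally, for $0<a<b$ and $\lambda\ge0$ we have
\[
0\le e^{-a\lambda}-e^{-b\lambda}\le(b-a)\lambda e^{-a\lambda}\le (b-a)/a,
\]
so the spectral theorem gives
\begin{equation}\label{eq:lip}
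\|P_bf-P_af\|_2\le\frac{b-a}{a}\,\|f\|_2 .
\end{equation}

\subsection{Absolute continuity of the semigroup}

We first check that the process spends no time in a null set.

\begin{lemma}\label{lem:occ}
If $N$ is a Borel set with $M(N)=0$, then $\int_0^\infty P_r\ind_N(x)\,dr=0$ for every $x\in D$.
\end{lemma}

\begin{proof}
Call this integral $v(x)$. Changing time, $v(x)=\E_x\int_0^\infty\ind_N(B_s)\,dF_s$. The additivity of $F$ and the Markov property of $B$ give
\begin{equation}\label{eq:exc}
\int_Dq_\epsilon(x,y)v(y)\,dy=\E_x\int_\epsilon^\infty\ind_N(B_s)\,dF_s\ \uparrow\ v(x)\qquad\text{as }\epsilon\downarrow0.
\end{equation}
Since $M$ is invariant, $\int v\,dM=0$, so $v(x_0)=0$ for some $x_0$. As $q_\epsilon>0$, relation \eqref{eq:exc} at $x_0$ shows that $v=0$ Lebesgue-almost everywhere. Then \eqref{eq:exc} at an arbitrary $x$ gives $v(x)=0$.
\end{proof}

Next comes the maximal inequality.

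\begin{lemma}\label{lem:max}
Let $t>0$ and let $O$ be an open set with $M(O)<\infty$. The function
\[
m_O(y)=\sup_{t\le s\le2t}P_s\ind_O(y)
\]
is Borel, and $\|m_O\|_2\le2\,M(O)^{1/2}$.
\end{lemma}

\begin{proof}
Put $f=\ind_O$ and $s_j=t+jt2^{-n}$ for $0\le j\le2^n$. At every point,
\[
\max_jP_{s_j}f\le P_tf+\sum_{j<2^n}|P_{s_{j+1}}f-P_{s_j}f| .
\]
By \eqref{eq:lip}, each of the $2^n$ terms in the sum has $L^2$ norm at most $2^{-n}\|f\|_2$. Hence $\|\max_jP_{s_j}f\|_2\le2\|f\|_2$.

Since $O$ is open and the paths are continuous, Fatou's lemma shows that $s\mapsto P_sf(y)$ is lower semicontinuous for every $y$. Its supremum over $[t,2t]$ is therefore its supremum over any dense subset. So $\max_jP_{s_j}f$ increases to $m_O$ everywhere as $n\to\infty$, and we conclude by monotone convergence.
\end{proof}

\begin{proposition}\label{prop:ac}
If $A$ is a Borel set with $M(A)=0$, then $P_t\ind_A(x)=0$ for every $t>0$ and every $x\in D$.
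\end{proposition}

\begin{proof}
Fix $t>0$; we prove the claim at time $2t$. Choose open sets $O_n\supset A$ of finite measure with $M(O_n)\to0$. By Lemma~\ref{lem:max}, the set $N=\{\inf_nm_{O_n}>0\}$ is null. For $s\in[t,2t]$ we have $P_s\ind_A\le\inf_nm_{O_n}$ everywhere, so
\[
P_s\ind_A\le\ind_N\quad\text{everywhere, for all }s\in[t,2t].
\]
Given $x$, Lemma~\ref{lem:occ} provides $r\in(0,t)$ with $P_r\ind_N(x)=0$. Then
\[
P_{2t}\ind_A(x)=P_r\big(P_{2t-r}\ind_A\big)(x)\le P_r\ind_N(x)=0.\qedhere
\]
\end{proof}

\subsection{Construction of the heat kernel}

It remains to choose densities for which the identities of Theorem~\ref{th:heat} hold at every point.

\begin{proof}[Proof of Theorem~\ref{th:heat}]
Take a refining sequence of countable Borel partitions of $D$, the $n$-th having cells of diameter at most $2^{-n}$. Let $Q_n(z)$ be the cell containing $z$, and set
\[
k_{t,x}(z)=\liminf_{n\to\infty}\frac{P_t\ind_{Q_n(z)}(x)}{M(Q_n(z))}\qquad(0/0=0).
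\]
This is a Borel function of $(t,x,z)$. By Proposition~\ref{prop:ac} the law of $\LB_t$ under $\Pb_x$ has a density. By the martingale convergence theorem, applied in each cell of the first partition, $k_{t,x}$ is a version of it. Thus $P_tf(x)=\langle k_{t,x},f\rangle$ for all Borel $f\ge0$. For $a,b>0$ it follows that $\langle P_bk_{a,x},f\rangle=\langle k_{a,x},P_bf\rangle=P_{a+b}f(x)$, that is,
\begin{equation}\label{eq:flow}
P_bk_{a,x}=k_{a+b,x}\quad\text{a.e.}
\end{equation}
Now define
\[
\p_t(x,y)=\langle k_{t/2,x},k_{t/2,y}\rangle .
\]
This function is Borel, nonnegative and symmetric. It equals $(P_{t/2}k_{t/2,x})(y)$, so \eqref{eq:flow} gives $\p_t(x,\cdot)=k_{t,x}$ a.e., for every $x$. Hence $\p_t(x,\cdot)$ is a density of $\LB_t$ under $\Pb_x$.

By \eqref{eq:flow} and the symmetry of $P_b$, we have $\langle k_{a+b,x},k_{c,y}\rangle=\langle k_{a,x},k_{b+c,y}\rangle$ for all $a,b,c>0$. So $\langle k_{t,x},k_{s,y}\rangle$ depends on $(t,s)$ only through $t+s$, and
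\begin{equation}\label{eq:ck}
\p_{t+s}(x,y)=\langle k_{t,x},k_{s,y}\rangle=\int_D\p_t(x,z)\,\p_s(z,y)\,M(dz).\qedhere
\end{equation}
\end{proof}

\subsection{Discussion about the ingredients}\label{sec:disc}

Lemma~\ref{lem:max} is an elementary special case of Stein's maximal theorem for symmetric semigroups \cite[Chapter III]{Stein}. It is easy because the times are confined to $[t,2t]$. The use of $q_\epsilon>0$ in Lemma~\ref{lem:occ} also appears in \cite{GRV14}, in the proof that the resolvent kernels are positive. Pairing two densities to get the semigroup property everywhere is a classical device; see \cite{Yan}.

The step we have not seen elsewhere is the use of a maximal inequality in Proposition~\ref{prop:ac}, in place of potential theory. A related idea occurs in \cite{KKM}, where a Sobolev embedding in the spectral parameter removes the dependence of null sets on that parameter, in a study of the strong Feller property.

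\begin{remark}
The conclusion of Lemma~\ref{lem:occ} says exactly that the resolvent is absolutely continuous, and the time change is not used after that lemma. So the argument proves the implication from resolvent to semigroup in \cite[Theorem 4.2.4]{FOT} for any conservative diffusion on $D$ satisfying (B). Symmetry cannot be dropped, as the uniform rotation of the circle shows (an example given in \cite{GRV14}). There $m_O\equiv1$ for every nonempty $O$ once $t$ exceeds the period.
\end{remark}

\section{Liouville resolvent and continuity of the heat kernel}\label{sec:res}

\subsection{Background on the Green function of a disc}

Every point of $D$ is the center of a flat disc or a hemisphere $U$, which we identify with the unit disc of $\mathbb{C}$ by a bi-Lipschitz conformal map. By conformal invariance, the Green function and the Poisson kernel of $B$ in $U$ are
\[
g(x,y)=\frac1\pi\ln\frac{|1-x\bar y|}{|x-y|},\qquad H(x,\xi)=\frac{1-|x|^2}{|x-\xi|^2},
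\]
the latter with respect to the uniform probability measure $\sigma$ on $\partial U$. Let $\tau$ be the exit time of $\LB$ from $U$. A time change does not affect the exit point, so $\LB_\tau$ has law $H(x,\xi)\sigma(d\xi)$ under $\Pb_x$. We need two more facts from the construction of the process.
\begin{itemize}
\item[(C)] For $0<\beta<2(1-\frac\gamma2)^2$, balls of radius $r\le1$ centered in a given compact set have $M$-measure at most $Cr^\beta$ \cite[Theorem 2.2 and Section 2.9]{GRV16}.
\item[(D)] For $x\in U$ and Borel $\phi\ge0$,
\[
G\phi(x):=\E_x\int_0^\tau\phi(\LB_s)\,ds=\int_Ug(x,y)\phi(y)\,M(dy).
\]
\end{itemize}
Fact (D) is the Revuz correspondence for the killed motion. For the plane it is in \cite[Section 2.4 and Proposition B.1]{AK}. In all three cases, \cite[Theorem 5.1.3 and Lemma 5.1.10]{FOT} give it for Lebesgue-almost every $x$. It extends to every $x$ as in \eqref{eq:exc}, because both sides are excessive for $B$ killed outside $U$.

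\subsection{H\"older continuity of the resolvent}

Fix $0<\alpha<(1-\frac\gamma2)^2$. Let $V=\{|x|\le\frac12\}\subset U$, and write
\[
\|w\|_V=\sup_V|w|+\sup_{x\ne x'\in V}\frac{|w(x)-w(x')|}{|x-x'|^\alpha}.
\]
Below, the constants $C$ depend only on $M$, $U$ and $\alpha$.

\begin{lemma}\label{lem:green}
For all $\phi\in B_b(D)$ we have $\|G\phi\|_V\le C\|\phi\ind_U\|_2$.
\end{lemma}

\begin{proof}
The inequality $\ln(1+w)\le w^\alpha/\alpha$ for $w\ge0$ implies
\[
|\ln a-\ln b|\le\alpha^{-1}|a-b|^\alpha(a^{-\alpha}+b^{-\alpha})\qquad(a,b>0).
\]
Since $|x-y|\le|1-x\bar y|\le2$ on $U\times U$, we deduce
\[
0\le g(x,y)\le\frac{C}{|x-y|^{\alpha}},\qquad
|g(x,y)-g(x',y)|\le C|x-x'|^\alpha\Big(\frac1{|x-y|^{\alpha}}+\frac1{|x'-y|^{\alpha}}\Big).
\]
Apply (C) with some $\beta>2\alpha$ and sum over dyadic annuli to get $\sup_{x\in V}\int_U|x-y|^{-2\alpha}M(dy)<\infty$. The lemma follows from (D) and the Cauchy--Schwarz inequality.
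\end{proof}

\begin{proposition}\label{prop:res}
For all $\lambda>0$, $f\in B_b(D)$ and $p\in\{2,\infty\}$,
\[
\|R_\lambda f\|_V\le C(1+\lambda^{-1})\|f\|_p .
\]
\end{proposition}

\begin{proof}
We may assume $f\ge0$. Put $u=R_\lambda f\ge0$ and $\phi=f-\lambda u$. Since the $P_t$ are contractions, $\|u\|_p\le\lambda^{-1}\|f\|_p$ and $\|\phi\|_p\le2\|f\|_p$.

For $\mu>0$ the resolvent identity reads $u=R_\mu(\phi+\mu u)$, so the strong Markov property gives
\[
u(x)=\E_x\big[e^{-\mu\tau}u(\LB_\tau)\big]+\E_x\int_0^\tau e^{-\mu s}(\phi+\mu u)(\LB_s)\,ds .
\]
For $x\in V$ we have $\E_x[\tau]=G1(x)<\infty$ by Lemma~\ref{lem:green}. Letting $\mu\to0$ yields Dynkin's formula
\[
u=h+G\phi\quad\text{on }V,\qquad\text{where}\quad h(x)=\int_{\partial U}H(x,\xi)u(\xi)\,\sigma(d\xi).
\]
On $V\times\partial U$, the kernel $H$ is Lipschitz and takes values in $[\frac13,3]$. As $u\ge0$, this gives $\|h\|_V\le C\inf_Vh$. Moreover $\inf_Vh\le\inf_Vu+\|G\phi\|_V$. By Lemma~\ref{lem:green},
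\[
\|u\|_V\le C\big(\inf_Vu+\|\phi\ind_U\|_2\big).
\]
Finally $M(U)<\infty$, and $M(V)>0$ by Lemma~\ref{lem:occ}, since the process started at $0$ spends positive time in $V$. So the right-hand side is at most $C(\|u\|_p+\|\phi\|_p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:res}]
Cover $K$ by the interiors of finitely many sets $V$. There is $\delta>0$ such that any $x,y\in K$ with $d(x,y)<\delta$ lie in a common $V$. For such pairs use Proposition~\ref{prop:res} with $p=\infty$. For the other pairs use $\|R_\lambda f\|_\infty\le\lambda^{-1}\|f\|_\infty$.
\end{proof}

\subsection{Continuity of the heat kernel}

We now use the case $p=2$. The principle that an $L^p$ estimate on the resolvent passes to an analytic semigroup is that of \cite{AKR}; see also \cite{KKM}.

\begin{proof}[Proof of Theorem~\ref{th:cont}]
For $f\in C_c(D)$ and $t,\epsilon>0$, we have at every point
\[
\frac1\epsilon\int_0^\epsilon e^{-s}P_{t+s}f\,ds=R_1\psi_\epsilon,\qquad\text{where}\quad\psi_\epsilon=\frac{P_tf-e^{-\epsilon}P_{t+\epsilon}f}{\epsilon}\in B_b(D).
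\]
By \eqref{eq:lip}, $\|\psi_\epsilon\|_2\le(1+t^{-1})\|f\|_2$. By path continuity, the left-hand side tends pointwise to $P_tf$ as $\epsilon\to0$. Proposition~\ref{prop:res} therefore gives
\[
\|P_tf\|_V\le C(1+t^{-1})\|f\|_2 .
\]
Recall that $P_tf(x)=\langle k_{t,x},f\rangle$. Since $f\in C_c(D)$ is arbitrary, duality shows that $k_{t,x}\in L^2(M)$ and
\[
\|k_{t,x}-k_{t,x'}\|_2\le C(1+t^{-1})|x-x'|^\alpha\qquad(x,x'\in V).
\]
Thus $x\mapsto k_{t,x}$ is a continuous map from $D$ to $L^2(M)$. For $a>0$ and $t>2a$, relations \eqref{eq:flow} and \eqref{eq:ck} give
\[
\p_t(x,y)=\langle k_{a,x},P_{t-2a}k_{a,y}\rangle .
\]
By \eqref{eq:lip}, $s\mapsto P_s$ is continuous in operator norm on $(0,\infty)$. So $\p$ is finite and continuous on $(2a,\infty)\times D\times D$, for every $a>0$.
\end{proof}

\end{document}
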